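# Reflection subgroups of loop and extended affine Weyl groups in arbitrary nullity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyer and Lehrer parameterised the reflection subgroups of an affine Weyl group by root subsystems and cosets of lattices. We replace their finite root system by any Kac–Moody root system and their single null direction by any number of them. We classify the reflection subgroups of the resulting semidirect product and, in the symmetrisable case, of its Heisenberg central extension. This covers all extended affine Weyl groups. A new parameter appears: an intersection of quadrics over $\mathbb F_2$. We also settle a question of Dyer and Lehrer on loop extensions, and count the new parameters asymptotically.

## 1. Introduction

### 1.1 Previous results

Let $\Phi$ be a finite crystallographic root system. Dyer and Lehrer [DL1, Theorem 4] parameterised the reflection subgroups of its affine Weyl group by pairs $(\Psi,X)$. Here $\Psi\subseteq\Phi$ is a root subsystem and $X$ is a coset of an admissible sublattice of the coweight lattice of $\Psi$. In that setting, reflection subgroups correspond bijectively to root subsystems of the affine root system. The strongest related results known to us are the following.

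* Dyer and Lehrer [DL2] classified the root subsystems of the loop extension of any Kac–Moody root system. They left open whether these correspond bijectively to reflection subgroups [DL2, §2.3].
* For finite $\Phi$ and arbitrary nullity, root systems are described by semilattices or extension data [AABGP, LN]. Kus and Venkatesh [KV] classified the maximal closed subsystems, and Habib [Ha] the maximal subsystems, with restrictions in ranks one and two. A bijection with reflection subgroups is stated in [Ha, §3.1], but it fails from nullity two on (see the example after Theorem C).
* Hofmann [Ho1, Ho2] and Azam and Shahsanaei [AS] determined when the Weyl group of an irreducible extended affine root system has the presentation by conjugation. It is known from this work that different root systems can have the same Weyl group.

These results do not classify reflection subgroups beyond the affine case. We do so here.

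### 1.2 The groups

Let $\Phi$ be the set of real roots of a Kac–Moody algebra, with Weyl group $W$, root lattice $Q$ and coroot lattice $Q^\vee$. Let $A$ be any abelian group. Put
$$\Phi_A=\{\alpha+a:\alpha\in\Phi,\ a\in A\}\subseteq Q\oplus A,\qquad \overline W=(Q^\vee\otimes A)\rtimes W .$$
Write $t_y$ for the translation by $y\in Q^\vee\otimes A$. The group $\overline W$ acts on $\Phi_A$ by $t_yw(\beta+b)=w\beta+b+\langle w\beta,y\rangle$. Its reflections are $r_{\alpha+a}=t_{\alpha^\vee\otimes a}s_\alpha$, and
$$r_{\alpha+a}(\beta+b)=\beta+b-\langle\beta,\alpha^\vee\rangle(\alpha+a).$$
A *root subsystem* is a subset $R\subseteq \Phi_A$ stable under $r_\rho$ for all $\rho\in R$. For $A=\mathbb Z$ this is the setting of [DL2].

To define the second group, assume that $\Phi$ is symmetrisable and that $A$ is a subgroup of a finite-dimensional real vector space $U$. Let $V=\mathfrak h_{\mathbb R}^*$ with its standard nondegenerate invariant form. Then $\alpha^\vee=c_\alpha\alpha$, where $c_\alpha=2/(\alpha,\alpha)>0$. Let $\widetilde V$ be the orthogonal sum of $V$ and the hyperbolic space $U\oplus U^*$. Define
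$$\widetilde W=\langle s_\rho:\rho\in\Phi_A\rangle\subseteq O(\widetilde V),$$
where $s_\rho$ is the orthogonal reflection in $\rho$. The assignment $s_\rho\mapsto r_\rho$ defines a central extension $\pi:\widetilde W\to\overline W$, which is an isomorphism if $\dim U\le1$ (§3).

A *reflection subgroup* of either group is a subgroup generated by some of these reflections.

For finite $\Phi$ and $A=\mathbb Z^\nu\subset\mathbb R^\nu$, the group $\widetilde W$ is the toroidal Weyl group of nullity $\nu$. Every extended affine Weyl group, twisted or not, is a reflection subgroup of such a group. Indeed, its nonisotropic roots lie in $\dot R+\Lambda$ for a finite root system $\dot R$ and a lattice $\Lambda$ [AABGP]. If $\dot R$ is nonreduced, halve the roots lying over divisible roots and take $A=\frac12\Lambda$.

### 1.3 The parameters

A root subsystem $\Psi\subseteq\Phi$ has a canonical simple system $\Gamma$, which may be infinite or linearly dependent. A **datum** $(\Psi,X)$ consists of $\Psi$ and, for each $\gamma\in\Gamma$, a coset $X_\gamma$ of a subgroup $L_\gamma\le A$, such that
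$$\langle\gamma,\beta^\vee\rangle L_\beta\subseteq L_\gamma\qquad(\beta,\gamma\in\Gamma).$$
Put
$$Y=\sum_{\gamma\in\Gamma}\gamma^\vee\otimes L_\gamma\subseteq Q^\vee\otimes A,\qquad M_\gamma=\sum_{\beta\in\Gamma}\langle\gamma,\beta^\vee\rangle L_\beta,\qquad E_\gamma=X_\gamma/M_\gamma,\qquad E=\bigsqcup_\gamma E_\gamma .$$
Since $2L_\gamma\subseteq M_\gamma\subseteq L_\gamma$, each $E_\gamma$ is an affine space over $\mathbb F_2$. The datum is **saturated** if $\gamma^\vee\otimes a\in Y$ implies $a\in L_\gamma$, for all $\gamma\in\Gamma$ and $a\in A$.

Let $F\subseteq E$ meet every $E_\gamma$. Let $Z_\gamma\subseteq X_\gamma$ be the preimage of $F\cap E_\gamma$, and put
$$P(F)=\{\gamma+z:\gamma\in\Gamma,\ z\in Z_\gamma\}.$$
We call $F$ **spanning** if $\langle Z_\gamma-Z_\gamma\rangle=L_\gamma$ for all $\gamma$, that is, if it affinely spans each $E_\gamma$. We call it **weakly spanning** if $\sum_\gamma\gamma^\vee\otimes\langle Z_\gamma-Z_\gamma\rangle=Y$.

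In the setting of $\widetilde W$, choose points $p_\gamma\in X_\gamma$ and a total order on $\Gamma$. Let $L=\bigoplus L_\gamma$, and let $K$ be the kernel of the natural map $L\to Y$. For $\mathbf a=(a_\gamma)\in L$ put
$$\kappa(\mathbf a)=\sum_\gamma c_\gamma\,p_\gamma\wedge a_\gamma+\frac12\sum_{\beta<\gamma}(\beta^\vee,\gamma^\vee)\,a_\beta\wedge a_\gamma\ \in\Lambda^2U .$$
Let $C\le\Lambda^2U$ be the additive group generated by $\kappa(K)$ and all $c_\gamma\,a\wedge b$ with $a,b\in L_\gamma$.

For a function $q:E\to\mathbb F_2$, let $q_\gamma$ be its pullback to $X_\gamma$, and put $q^0_\gamma(a)=q_\gamma(p_\gamma+a)+q_\gamma(p_\gamma)$. Call $q$ **quadratic** if there is a homomorphism $\chi:C\to\mathbb F_2$, necessarily unique, such that:

* **(Q1)** $q^0_\gamma(a+b)+q^0_\gamma(a)+q^0_\gamma(b)=\chi(c_\gamma\,a\wedge b)$ for all $\gamma$ and all $a,b\in L_\gamma$;
* **(Q2)** $\sum_\gamma q^0_\gamma(a_\gamma)=\chi(\kappa(\mathbf a))$ for all $\mathbf a\in K$;
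* **(Q3)** $q_\beta(p_\beta)=q_\gamma(p_\gamma)$ whenever $\beta,\gamma$ are joined by a *simple edge*, meaning $\langle\beta,\gamma^\vee\rangle=\langle\gamma,\beta^\vee\rangle=-1$.

Proposition 2 shows that this notion is independent of the choices. A subset of $E$ is **closed** if it is the common zero set of a family of quadratic functions.

The definitions simplify when $A$ is torsion-free and $\Gamma^\vee$ is linearly independent, as it always is for finite $\Phi$. Then saturation is automatic, weakly spanning means spanning, and (Q2) is vacuous. Condition (Q1) says that the $q_\gamma$ are polynomials of degree at most two whose polar forms come from a single $\chi$.

### 1.4 Results

**Theorem A.**

(a) *The root subsystems of $\Phi_A$ correspond bijectively to the triples $(\Psi,X,F)$ with $(\Psi,X)$ a datum and $F$ spanning. The subsystem is the one generated by $P(F)$.*

(b) *The reflection subgroups of $\overline W$ correspond bijectively to the saturated data $(\Psi,X)$. The subgroup is $\langle r_\rho:\rho\in P(E)\rangle$.*

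(c) *The reflection subgroups of $\widetilde W$ correspond bijectively to the triples $(\Psi,X,F)$ with $(\Psi,X)$ a saturated datum and $F$ closed and weakly spanning. The subgroup is $\langle s_\rho:\rho\in P(F)\rangle$, and its image in $\overline W$ has datum $(\Psi,X)$.*

For $A=\mathbb Z$ we have $|E_\gamma|\le2$, so $E$ is the only spanning set. Part (a) then recovers the main theorem of [DL2]. If moreover $\Phi$ is finite, all three parts reduce to [DL1, Theorem 4].

For finite $\Phi$ and torsion-free $A$, part (a) is essentially the known description by extension data, and (b) follows easily from it. The main new statements are (b) for infinite $\Phi$, and (c), which is new already for finite $\Phi$ and nullity two.

The next theorem answers the question of [DL2, §2.3].

**Theorem B.** *Let $\Phi$ be indecomposable and $A=\mathbb Z$. The map $R\mapsto\langle r_\rho:\rho\in R\rangle$, from root subsystems of $\Phi_{\mathbb Z}$ to reflection subgroups of $\overline W$, is bijective if and only if $\Phi$ is finite, has exactly two simple roots, or has type $A_2^{(1)}$.*

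For finite $\Phi$ we can measure how many subgroups the parameter $F$ distinguishes.

**Theorem C.** *Let $\Phi$ be finite and irreducible, with long roots of squared length $2$. Let $A=\mathbb Z^\nu\subset U=\mathbb R^\nu$.*

(a) *Let $\nu=2$ and fix a datum. Put $d_\gamma=c_\gamma[A:L_\gamma]$ if this index is finite, and $d_\gamma=0$ otherwise. Call $\gamma$ critical if $d_\gamma\neq0$ and $d_\gamma$ has the least $2$-adic valuation among the $d_\beta$. Let $j$ be the number of critical roots.*

*If $j\ge1$ and $|E_\gamma|=4$ for every critical $\gamma$, then exactly $1+4^j$ reflection subgroups of $\widetilde W$ have this datum. They are given by $F=E$ and by the sets obtained by deleting one point from each critical $E_\gamma$. In all other cases there is exactly one.*

(b) *For fixed $\Phi$ and $\nu\to\infty$, the largest number of reflection subgroups of $\widetilde W$ with a common datum is*
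$$2^{\,\nu^3/2-\nu^2\log_2\nu+O(\nu^2)} .$$
*The same formula gives the number of abstract isomorphism classes of extended affine Weyl groups of type $A_1$ and nullity $\nu$.*

For example, take $\nu=2$, $\Psi=A_1\times A_1\subset A_3$, and both $X_\gamma=A$. This datum carries $25$ root subsystems, $17$ reflection subgroups of $\widetilde W$, and one reflection subgroup of $\overline W$. For large $\nu$, a single datum of type $A_1$ carries $(1-o(1))2^{2^\nu}$ root subsystems, far more than the count in (b).

**Sources of ideas.** Lifting a simple system by a choice of base points comes from [DL1, DL2]. The transformations in §3 are the Eichler–Siegel transformations used by Saito [Sa]. Hofmann [Ho2] used abelianisations and the map $x\mapsto x\otimes x$ over $\mathbb F_2$ to study presentations in type $A_1$. Proposition 2 can be viewed as a general dual form of that computation. The random argument in §5 is in the spirit of work on Reed–Muller codes such as [ASW].

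## 2. Proof of Theorem A(a) and (b)

We use these standard facts [Dy; DL2, §§2.3–2.5].

* The map $\Psi\mapsto W_\Psi=\langle s_\alpha:\alpha\in\Psi\rangle$ is a bijection from root subsystems of $\Phi$ to reflection subgroups of $W$.
* The canonical simple system $\Gamma$ consists of positive roots, its Cartan numbers form a generalised Cartan matrix, and $\Psi=W_\Psi\Gamma$.
* The $s_\gamma$, $\gamma\in\Gamma$, are Coxeter generators of $W_\Psi$. For $\beta\ne\gamma$, the order of $s_\beta s_\gamma$ is $2,3,4,6,\infty$ according as $\langle\beta,\gamma^\vee\rangle\langle\gamma,\beta^\vee\rangle$ is $0,1,2,3,\ge4$.

In particular, conjugate generators are joined by a path of simple edges [Bo, IV, §1, Proposition 3].

We have $gr_\rho g^{-1}=r_{g\rho}$. Also $r_\rho=r_{\rho'}$ only if $\rho'=\pm\rho$, because each coroot belongs to a basis of $Q^\vee$.

Let $R\subseteq\Phi_A$ be a root subsystem. Its image $\Psi$ in $\Phi$ is a root subsystem. Its *fibres* are the sets $Z_\gamma=\{a:\gamma+a\in R\}$ for $\gamma\in\Gamma$. Since
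$$r_{\beta+b}\,r_{\beta+b'}(\gamma+a)=\gamma+a+\langle\gamma,\beta^\vee\rangle(b-b'),$$
the fibres satisfy
$$Z_\gamma+\langle\gamma,\beta^\vee\rangle(Z_\beta-Z_\beta)\subseteq Z_\gamma\qquad(\beta,\gamma\in\Gamma).\tag{1}$$

Given any family of nonempty sets satisfying (1), put $L_\gamma=\langle Z_\gamma-Z_\gamma\rangle$ and $X_\gamma=Z_\gamma+L_\gamma$. Then $(\Psi,X)$ is a datum and $Z_\gamma+M_\gamma=Z_\gamma$. Conversely, the sets $Z_\gamma$ attached to any $F$ in §1.3 satisfy (1). So such families correspond bijectively to the triples in Theorem A(a).

**Lemma 1.** *Let $(Z_\gamma)_{\gamma\in\Gamma}$ be nonempty sets satisfying (1), with associated $L_\gamma$, $M_\gamma$ and $Y$. Choose $p_\gamma\in Z_\gamma$ and put $\hat\gamma=\gamma+p_\gamma$. Let $P=\bigcup_\gamma(\gamma+Z_\gamma)$ and $\overline G=\langle r_\rho:\rho\in P\rangle$.*

(i) *The map $s_\gamma\mapsto r_{\hat\gamma}$ extends to an injective homomorphism $w\mapsto\hat w$ on $W_\Psi$. If $\widehat W_\Psi$ is its image, then $\overline G=t_Y\rtimes\widehat W_\Psi$.*

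(ii) *We have $r_{\hat\gamma+a}\in\overline G$ if and only if $\gamma^\vee\otimes a\in Y$.*

(iii) *The set $R=\overline G\cdot P$ is the unique root subsystem with image $\Psi$ and fibres $Z_\gamma$. It equals $\widehat W_\Psi\cdot P$.*

*Proof.* (i) Suppose $u=s_\beta s_\gamma$ has finite order $m\ge2$. Then $r_{\hat\beta}r_{\hat\gamma}=t_yu$ with $y\in\beta^\vee\otimes A+\gamma^\vee\otimes A$. On the plane spanned by $\beta^\vee$ and $\gamma^\vee$, the element $u$ is a rotation of order $m$, so $1+u+\dots+u^{m-1}$ vanishes there. Hence $(t_yu)^m=1$. The Coxeter relations therefore hold, and we obtain a section of the projection $\overline G\to W_\Psi$.

Next,
$$r_{\hat\gamma+a}\,r_{\hat\gamma}=t_{\gamma^\vee\otimes a},\tag{2}$$
so $t_Y$ and $\widehat W_\Psi$ generate $\overline G$. The group $Y$ is $W_\Psi$-stable because
$$s_\beta(\gamma^\vee\otimes a)=\gamma^\vee\otimes a-\beta^\vee\otimes\langle\beta,\gamma^\vee\rangle a .$$
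This proves (i). Part (ii) follows from (i) and (2).

(iii) The reflection in each element of $R$ lies in $\overline G$. So $R$ is a root subsystem, and its image is $\Psi$.

Suppose $\gamma+x=t_y\hat w(\beta+z)$ with $\beta,\gamma\in\Gamma$, $y\in Y$ and $z\in Z_\beta$. Then $w\beta=\gamma$, so $\hat wr_{\hat\beta}\hat w^{-1}=r_{\hat\gamma}$ by (i), and hence $\hat w\hat\beta=\hat\gamma$. It follows that
$$x=p_\gamma+(z-p_\beta)+\langle\gamma,y\rangle,\qquad\text{with }\langle\gamma,y\rangle\in M_\gamma .$$
If $\beta=\gamma$, this lies in $Z_\gamma+M_\gamma=Z_\gamma$. Otherwise a path of simple edges joins $\beta$ to $\gamma$. Then $L_\beta=L_\gamma=M_\gamma$, and again $x\in Z_\gamma$. So the fibres of $R$ are the $Z_\gamma$.

Finally, any root subsystem with this image and these fibres is $\widehat W_\Psi$-stable. Each of its elements is moved into $P$ by some $\hat w$, since $\Psi=W_\Psi\Gamma$. So it equals $\widehat W_\Psi\cdot P$. ∎

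Part (iii) proves Theorem A(a). It also shows that **the reflections in $P$ and those in $R$ generate the same subgroup**. This holds in $\widetilde W$ as well, because $s_\rho$ and $r_\rho$ act identically on $\Phi_A$.

For a reflection subgroup $G$ of either group, let $R(G)$ be the set of roots whose reflections lie in $G$. This is a root subsystem, and its reflections generate $G$. Its image in $\Phi$ is the unique $\Psi$ for which $W_\Psi$ is the image of $G$ in $W$.

*Proof of Theorem A(b).* Given a reflection subgroup $\overline G$, apply Lemma 1 to the fibres $Z_\gamma$ of $R(\overline G)$. By (ii),
$$Z_\gamma-p_\gamma=\{a:\gamma^\vee\otimes a\in Y\}.$$
This is a subgroup, so it equals $L_\gamma$. Hence $Z_\gamma=X_\gamma$, and $\overline G$ arises from a saturated datum.

Conversely, let $\overline G$ be the group attached to a saturated datum $(\Psi,X)$. Then $R(\overline G)$ has image $\Psi$, and by (ii) its fibres are the $X_\gamma$. So $\overline G$ determines the datum. ∎

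## 3. Proof of Theorem A(c)

### 3.1 The central extension

Identify $\Lambda^2\widetilde V$ with the skew operators on $\widetilde V$ by $(v\wedge v')(x)=(x,v)v'-(x,v')v$. Let
$$\mathfrak n=(V\oplus U)\wedge U=(V\wedge U)\oplus\Lambda^2U .$$
For $v,v'\in V\oplus U$ and $a,b\in U$ we have $(v\wedge a)(v'\wedge b)x=-(v,v')(x,b)a$. Hence
$$[v\wedge a,\,v'\wedge b]=(v,v')\,a\wedge b .\tag{3}$$
All triple products in $\mathfrak n$ vanish. So $\exp$ is injective on $\mathfrak n$, and $\exp\xi\exp\eta=\exp(\xi+\eta+\frac12[\xi,\eta])$.

For a root $\rho$ over $\alpha$, put $\rho^\vee=c_\alpha\rho$. Then
$$s_{\rho+a}\,s_\rho=\exp(\rho^\vee\wedge a),\tag{4}$$
since both sides send $x$ to $x+c_\alpha\big((x,\rho)a-(x,a)\rho-(x,a)a\big)$.

Each $g\in\widetilde W$ fixes $U$ pointwise, so $g(v\wedge a)g^{-1}=gv\wedge a$. In particular, $\exp\Lambda^2U$ commutes with $\widetilde W$.

By (4), $\widetilde W\subseteq\exp(\mathfrak n)\rtimes W$. The quotient of the latter group by $\exp\Lambda^2U$ is $(V\otimes_{\mathbb R}U)\rtimes W$. This contains $\overline W$, because the simple coroots of $\Phi$ are linearly independent, and $s_\rho$ maps to $r_\rho$. This constructs $\pi$ and shows that its kernel lies in $\exp\Lambda^2U$.

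### 3.2 Characters

**Proposition 2.** *Let $(\Psi,X)$ be a datum and $H=\langle s_\rho:\rho\in P(E)\rangle$. The formula*
$$q_\gamma(x)=\phi(s_{\gamma+x})\qquad(x\in X_\gamma)$$
*gives a bijection between homomorphisms $\phi:H\to\mathbb F_2$ and quadratic functions $q$ on $E$.*

*Proof.* We first describe $H$. Put $\hat\gamma=\gamma+p_\gamma$ and
$$e_\gamma(a)=s_{\hat\gamma+a}\,s_{\hat\gamma}=\exp(\hat\gamma^\vee\wedge a)\qquad(a\in L_\gamma).$$
For $\mathbf a\in L$, let $e(\mathbf a)$ be the product of the $e_\gamma(a_\gamma)$ in increasing order. From (3),
$$e(\mathbf a)=\exp\Big(\sum_\gamma\gamma^\vee\wedge a_\gamma+\kappa(\mathbf a)\Big),\qquad e(\mathbf a)e(\mathbf b)=e(\mathbf a+\mathbf b)\exp\sigma(\mathbf a,\mathbf b),\tag{5}$$
where
$$\sigma(\mathbf a,\mathbf b)=\sum_\gamma c_\gamma\,a_\gamma\wedge b_\gamma+\sum_{\beta<\gamma}c_\gamma\,a_\gamma\wedge\langle\gamma,\beta^\vee\rangle b_\beta\ \in C.\tag{6}$$

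Let $N$ be generated by all the $e_\gamma(a)$. By (5), it contains $\exp\kappa(\mathbf a)$ for $\mathbf a\in K$, and $\exp(c_\gamma a\wedge b)$ for $a,b\in L_\gamma$. So it contains $\exp C$.

Since $\sigma$ is biadditive, the rule
$$(\mathbf a,\omega)(\mathbf b,\omega')=(\mathbf a+\mathbf b,\ \omega+\omega'+\sigma(\mathbf a,\mathbf b))$$
makes $L\times C$ a group $N'$. By (5), the map $(\mathbf a,\omega)\mapsto e(\mathbf a)\exp\omega$ is a surjective homomorphism $N'\to N$ with kernel
$$\{(\mathbf a,-\kappa(\mathbf a)):\mathbf a\in K\}.\tag{7}$$

Let $W'=\langle s_{\hat\gamma}:\gamma\in\Gamma\rangle$. If $s_\beta s_\gamma$ has finite order $m\ge2$, then $\hat\beta,\hat\gamma$ span a positive definite plane and have the same Gram matrix as $\beta,\gamma$. So $s_{\hat\beta}s_{\hat\gamma}$ also has order $m$. Hence $W'$ maps isomorphically onto $W_\Psi$.

Since $s_{\hat\beta}\hat\gamma^\vee=\hat\gamma^\vee-\langle\beta,\gamma^\vee\rangle\hat\beta^\vee$ and $a\wedge a=0$,
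$$s_{\hat\beta}\,e_\gamma(a)\,s_{\hat\beta}=e_\gamma(a)\,e_\beta(-\langle\beta,\gamma^\vee\rangle a).\tag{8}$$
So $W'$ normalises $N$. As $N$ has trivial image in $W$, we get $H=N\rtimes W'$.

*From $\phi$ to $q$.* For $b\in L_\beta$, conjugation by $e_\beta(b)$ sends $s_{\gamma+x}$ to $s_{\gamma+x+\langle\gamma,\beta^\vee\rangle b}$. So $q_\gamma$ is $M_\gamma$-periodic, and $q$ is a function on $E$. It determines $\phi$.

Put $\chi(\omega)=\phi(\exp\omega)$. Since $\phi(e_\gamma(a))=q^0_\gamma(a)$, the two identities in (5) give (Q2) and (Q1) respectively. Condition (Q3) holds because generators of $W'$ joined by a simple edge are conjugate.

*From $q$ to $\phi$.* Define a function on $N'$ by
$$\phi(\mathbf a,\omega)=\sum_\gamma q^0_\gamma(a_\gamma)+\chi(\omega).$$
For $a\in L_\gamma$ and $m\in M_\gamma$, periodicity and (Q1) give $\chi(c_\gamma a\wedge m)=0$. Thus $\chi$ kills the second sum in (6), and (Q1) shows that $\phi$ is a homomorphism. By (Q2) it kills the subgroup (7), so it descends to $N$.

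In (8), the argument of $e_\beta$ lies in $M_\beta$, where $q_\beta^0$ vanishes. So $\phi$ is invariant under conjugation by $W'$. By (Q3), the assignment $s_{\hat\gamma}\mapsto q_\gamma(p_\gamma)$ respects the Coxeter relations of $W'$. These two homomorphisms therefore combine to a homomorphism $\phi$ on $N\rtimes W'$. It satisfies
$$\phi(s_{\hat\gamma+a})=q^0_\gamma(a)+q_\gamma(p_\gamma)=q_\gamma(p_\gamma+a),$$
as required. ∎

### 3.3 The classification

Let $G\le\widetilde W$ be a reflection subgroup. Let $(\Psi,X)$ be the saturated datum of $\pi(G)$, and let $H$ be as in Proposition 2. By §2, $H$ contains the reflections in all roots of $R(\pi(G))$. Since $R(G)\subseteq R(\pi(G))$, we have $G\le H$.

Now $\pi(G)=\pi(H)$, so $H=G\cdot(H\cap\ker\pi)$, and the second factor is central. Therefore $G$ is normal in $H$ and $H/G$ is abelian. Being generated by elements of order at most two, $H/G$ is an $\mathbb F_2$-vector space. Consequently
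$$G=\bigcap\{\ker\phi:\ \phi\in\operatorname{Hom}(H,\mathbb F_2),\ \phi|_G=0\}.\tag{9}$$

By Proposition 2, the fibres $Z_\gamma$ of $R(G)$ are thus the preimages of a closed set $F\subseteq E$. They are nonempty, and by §2 the reflections in $P(F)$ generate $G$. By Lemma 1(i), the translation subgroup of $\pi(G)$ is $\sum_\gamma\gamma^\vee\otimes\langle Z_\gamma-Z_\gamma\rangle$. It is also $Y$, so $F$ is weakly spanning. Hence every reflection subgroup arises from a triple.

Conversely, take a triple $(\Psi,X,F)$ as in the theorem, and let $G=\langle s_\rho:\rho\in P(F)\rangle$. Choose $p_\gamma\in Z_\gamma$. Apply Lemma 1(i) to the families $(Z_\gamma)$ and $(X_\gamma)$. Since $F$ is weakly spanning, both generate $t_Y\rtimes\widehat W_\Psi$. So $\pi(G)$ has datum $(\Psi,X)$, and the fibres of $R(G)$ lie in the $X_\gamma$.

Let $x\in X_\gamma\setminus Z_\gamma$. Since $F$ is closed, some quadratic $q$ vanishes on $F$ and has $q_\gamma(x)=1$. The corresponding character of $H$ kills $G$ but not $s_{\gamma+x}$. So the fibres of $R(G)$ are exactly the $Z_\gamma$, and $G$ determines the triple. This proves Theorem A(c). ∎

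The argument also determines all reflections in a given extended affine Weyl group.

**Corollary 3.** *Let $\Phi$ be finite, and let $R$ be the root subsystem with triple $(\Psi,X,F)$. Put $G=\langle s_\rho:\rho\in R\rangle$. Then $R(G)$ has triple $(\Psi,X,\overline F)$, where $\overline F$ is the smallest closed set containing $F$.*

*Proof.* The datum is saturated, and by Lemma 1(i) it is the datum of $\pi(G)$. The characters in (9) correspond exactly to the quadratic functions vanishing on $F$. ∎

## 4. Proof of Theorem B

For $A=\mathbb Z$, root subsystems correspond to all data, and reflection subgroups to saturated data. So the map is bijective exactly when every datum is saturated.

**The three listed cases.** It suffices to show that $\Gamma^\vee$ is always linearly independent. This is standard for finite $\Phi$. If $\Phi$ has two simple roots, then $W$ is dihedral, so $|\Gamma|\le2$, and two distinct positive coroots are independent.

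In type $A_2^{(1)}$, identify roots with coroots. The set $\Gamma$ projects injectively to a subset of $A_2$ with pairwise nonpositive inner products, so $|\Gamma|\le3$. If $|\Gamma|=3$, the only relation among the projections, up to a scalar, is that their sum is zero. The sum of three positive roots is nonzero, so $\Gamma$ is independent.

**An obstruction.** Suppose that a finite set $T\subset\Phi$ has the following two properties.

1. $\langle\alpha,\beta^\vee\rangle$ is even for all $\alpha,\beta\in T$.
2. The group $W_T=\langle s_\alpha:\alpha\in T\rangle$ cannot be generated by $\dim\mathbb RT^\vee$ elements.

Let $\Psi=W_TT$. Since $\Psi\subset\mathbb ZT$ and $\Psi^\vee\subset\mathbb ZT^\vee$, all Cartan numbers of $\Psi$ are even. By property 2, $|\Gamma|>\dim\mathbb RT^\vee$, so $\Gamma^\vee$ is dependent. Choose an integer relation $\sum n_\gamma\gamma^\vee=0$ in which some $n_\beta$ is odd.

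Put $X_\beta=2\mathbb Z$, and $X_\gamma=\mathbb Z$ for $\gamma\ne\beta$. This is a datum because the Cartan numbers are even. The group $Y$ contains $2\beta^\vee$ and $n_\beta\beta^\vee$, hence $\beta^\vee$. So the datum is not saturated.

It remains to find such a set $T$ when $W$ is infinite, $\Phi$ has $n\ge3$ simple roots, and $\Phi\ne A_2^{(1)}$. Fix $\ell\ge1$ such that every $\ell$-th power in $W$ acts trivially on $Q/2Q$. Two roots congruent modulo $2Q$ have even Cartan numbers, since $\langle\alpha,\alpha^\vee\rangle=2$.

**Case 1: $W$ is not an affine Coxeter group.** By Edgar [Ed], an irreducible, infinite, non-affine Coxeter group of finite rank contains three reflections $a,b,c$ generating the free product $\langle a\rangle*\langle b\rangle*\langle c\rangle$. Write $a=s_\alpha$ and $g=(bc)^\ell$, and take
$$T=\{g^i\alpha:0\le i\le n\}.$$
These roots are congruent modulo $2Q$. Their reflections $g^iag^{-i}$ generate a free product of $n+1$ groups of order two, which needs $n+1$ generators. Since $\dim\mathbb RT^\vee\le n$, both properties hold.

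**Case 2: $W$ is affine.** The Coxeter graph is a tree with finite labels or a simply laced cycle. So the Cartan matrix is symmetrisable, and the invariant form on $\mathbb RQ^\vee$ is positive semidefinite with one-dimensional radical.

The underlying finite root system has rank at least two and is not $A_2$, so it contains two orthogonal roots. Hence $W$ contains two commuting infinite dihedral reflection subgroups $\langle a_i,b_i\rangle$, $i=1,2$, with independent translation directions. Write $a_i=s_{\alpha_i}$ and $g_i=(a_ib_i)^\ell$, and take
$$T=\{\alpha_1,\ g_1\alpha_1,\ \alpha_2,\ g_2\alpha_2\}.$$
The Cartan numbers are even within each pair and zero between the pairs. The group $W_T\cong D_\infty\times D_\infty$ needs four generators.

The plane spanned by $\alpha_i^\vee$ and $g_i\alpha_i^\vee$ is not positive definite, since otherwise the product of the two Cartan numbers would be less than four and the dihedral group finite. So both planes contain the radical, and $\dim\mathbb RT^\vee\le3$. Both properties hold again. ∎

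## 5. Proof of Theorem C

Let $\Phi$ be finite and $A=\mathbb Z^\nu$. The data are now explicit. On a simply laced component of $\Psi$, all $L_\gamma$ are equal. On a component with squared length ratio $m\in\{2,3\}$, there are subgroups $L_s$ and $L_l$ for the short and long roots, subject to $mL_s\subseteq L_l\subseteq L_s$.

We have $M_\gamma=L_\gamma$ if $\gamma$ lies on a simple edge or in a component $G_2$. The remaining cases are as follows, with $B_2=C_2$ contributing to two rows.

| simple root $\gamma$ | $L_\gamma/M_\gamma$ |
|---|---|
| in a component $A_1$ | $L_\gamma/2L_\gamma$ |
| short, in a component $B_n$, $n\ge2$ | $L_s/L_l$ |
| long, in a component $C_n$, $n\ge2$ | $L_l/2L_s$ |

Here $K=0$ and $c_\gamma\in\{1,2,3\}$, so $C\subseteq\Lambda^2A$. By Theorem A(c), we must count the closed spanning subsets of $E$.

### 5.1 Nullity two

Identify $\Lambda^2A$ with $\mathbb Z$. Then $C=d\mathbb Z$, where $d=\gcd_\gamma d_\gamma$.

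Let $F$ be closed and spanning, and let $I$ be the space of quadratic functions vanishing on $F$. If $q\in I$ has $\chi=0$, then every $q_\gamma$ is affine, so $q=0$. Thus $I$ embeds in $\operatorname{Hom}(C,\mathbb F_2)$. If $F\neq E$, it follows that $d\ne0$ and that $F$ is the zero set of a single $q$ with $\chi\neq0$.

By (Q1), the polar form of $q_\gamma$ on $L_\gamma/2L_\gamma$ is zero if $\gamma$ is not critical, and is the determinant form if $\gamma$ is critical. In the first case $q_\gamma=0$, since $F$ is spanning.

In the second case, $M_\gamma/2L_\gamma$ lies in the radical of a nondegenerate form, so $|E_\gamma|=4$. Condition (Q1) then says that the four values of $q_\gamma$ sum to $1$. A spanning set has at least three points, so $q_\gamma$ is the indicator function of one point.

Conversely, suppose $j\ge1$ and all critical $E_\gamma$ have four points. Any choice of such indicator functions, extended by zero, satisfies (Q1) with the nonzero $\chi$. It satisfies (Q3) because no critical root then lies on a simple edge. Its zero set is spanning. This proves (a).

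### 5.2 The upper bound

Let $r$ be the rank of $\Phi$, and put $k=\binom\nu2$. The kernel of $q\mapsto\chi$ consists of tuples of affine functions, and $C$ has rank at most $k$. So the space of quadratic functions has dimension at most $D=k+r(\nu+1)$.

Every closed set is therefore the closure of at most $D$ of its points. Since $|E|\le r2^\nu$ and $D\le r2^\nu$, the number of closed sets is at most
$$\sum_{i\le D}\binom{r2^\nu}{i}\le\Big(\frac{e\,r2^\nu}{D}\Big)^{D}=2^{\,\nu^3/2-\nu^2\log_2\nu+O(\nu^2)} .$$

### 5.3 The lower bound

Take $\Psi=\{\pm\gamma\}$ and $X_\gamma=A$. Then $E=\mathbb F_2^\nu$, and the quadratic functions are all polynomial functions of degree at most two. Choose $x_1,\dots,x_k\in E$ independently and uniformly, and let $F$ be their closure.

**Claim.** For large $\nu$, the expected size of $F$ is at most $3k$.

*Proof.* A point $x_0$ lies in $F$ exactly when evaluation at $x_0$ is a linear combination of the evaluations at the $x_i$. Equivalently, for some $J\subseteq\{1,\dots,k\}$,
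$$q(x_0)+\sum_{i\in J}q(x_i)=0\quad\text{for all quadratic }q.$$
For fixed $J$, the indicator of this event is the average over $q$ of $(-1)^{q(x_0)+\sum_{i\in J}q(x_i)}$. Put $b(q)=\mathbb E_x(-1)^{q(x)}$. Taking $x_0$ uniform and summing over $J$ gives
$$2^{-\nu}\,\mathbb E|F|\le\sum_{i=0}^k\binom ki\,\mathbb E_q\big[b(q)^{i+1}\big].\tag{10}$$

Condition on the polar form $B$ of $q$, an alternating form of rank $2h$. In the expression $b(q)^2=\mathbb E_a\mathbb E_x(-1)^{q(x+a)+q(x)}$, the inner average vanishes unless $a$ lies in the radical of $B$. Hence $|b(q)|\le2^{-h}$.

Given $B$, the function $q$ is uniform on a coset of the affine functions, so its values are uniform and pairwise independent. Hence $\mathbb E[b\mid B]=0$ and $\mathbb E[b^2\mid B]=2^{-\nu}$. For $i\ge1$ we obtain $\mathbb E[b^{i+1}\mid B]\le2^{-\nu}2^{-h(i-1)}$. Using $\binom ki\le k\binom{k-1}{i-1}$ in (10),
$$\mathbb E|F|\le k\;\mathbb E_B\big[(1+2^{-h})^{k-1}\big].$$

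The form $B$ is uniform among the $2^k$ alternating forms. Put $h_0=\lfloor2\log_2\nu\rfloor$ and split the last expectation into three parts.

* The form $B=0$ contributes $1/2$.
* A form with $1\le h\le h_0$ is a sum of $h_0$ wedge products of two linear forms. There are at most $2^{2\nu h_0}$ such forms, and they contribute at most $2^{2\nu h_0}(3/4)^k=o(1)$.
* The remaining forms contribute at most $(1+\nu^{-2})^k\le e^{1/2}$.

The total is less than $3$ for large $\nu$. ∎

By Markov's inequality, $|F|\le6k$ with probability at least $1/2$. The $x_i$ lie in a common affine hyperplane with probability at most $2^{\nu+1-k}=o(1)$. So, for large $\nu$, at least $\frac13 2^{\nu k}$ tuples have a spanning closure of size at most $6k$.

Each such closure arises from at most $(6k)^k$ tuples. The number of closed spanning sets is therefore at least
$$\frac13\Big(\frac{2^\nu}{6k}\Big)^k=2^{\,\nu^3/2-\nu^2\log_2\nu+O(\nu^2)} .$$
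This proves the first assertion of (b).

### 5.4 Isomorphism classes

The nonisotropic roots of an extended affine root system of type $A_1$ and nullity $\nu$ have the form $\pm\gamma+S$. Here $0\in S$, $\langle S\rangle=A\cong\mathbb Z^\nu$ and $S+2A=S$, and every such $S$ occurs [AABGP, Chapter II].

By Corollary 3, the Weyl groups of these systems are, up to isomorphism, exactly the groups $G_F$ attached to the closed spanning sets $F$ of §5.3. The requirement $0\in S$ is harmless, since conjugation by $\exp(\frac12\gamma^\vee\wedge a)$ translates $F$ by $a$. It remains to bound how many $F$ can give isomorphic groups.

An element of $G_F$ either lies in the torsion-free group $\exp\mathfrak n$, or has the form $\exp(\omega)s_{\gamma+a}$ with $\omega\in\Lambda^2U$. The square of the latter is $\exp(2\omega)$. So the involutions of $G_F$ are exactly its reflections.

The group $\pi(G_F)=A\rtimes\{\pm1\}$ has trivial centre, so it is the quotient of $G_F$ by its centre. An isomorphism $G_F\to G_{F'}$ therefore induces an automorphism of $A\rtimes\{\pm1\}$ carrying the images of the reflections of $G_F$ to those of $G_{F'}$.

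Every automorphism of $A\rtimes\{\pm1\}$ preserves $A$ and acts on the other coset by an affine bijection. So $F$ and $F'$ are affinely equivalent over $\mathbb F_2$. Each isomorphism class thus contains at most $2^{\nu^2+\nu}$ of the groups $G_F$. This factor is absorbed in the error term, which completes the proof of Theorem C. ∎
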